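\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[unicode]{hyperref}
\def\N{\mathbb N}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\K{\mathcal K}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A short construction of universal wheel-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{infinite graphs; universal graphs; forbidden minor; wheel; fan}

\begin{document}

\begin{abstract}
Krill proved that the countable $X$-minor-free graphs have a strongly universal member whenever $X$ is a wheel or a cycle with at most one chord. We give a short proof which treats all cases at once and relies only on Menger's theorem.
\end{abstract}

\maketitle

\section{Introduction}

A member $\Gamma$ of a class of graphs is \emph{strongly universal} if every member of the class embeds in $\Gamma$ as an induced subgraph. The purpose of this paper is to give a simpler proof of the following theorem.

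\begin{theorem}[Krill \cite{krill}]\label{main}
The class of countable $X$-minor-free graphs has a strongly universal member whenever $X$ is
\begin{itemize}
\item a cycle,
\item a cycle with one chord (that is, two cycles glued along an edge), or
\item a wheel.
\end{itemize}
\end{theorem}
\noindent At no extra cost, our proof allows the cycle in the second case to have any number of chords with a common endvertex.

Two cases of Theorem \ref{main} are older. Cycles were treated by Komj\'ath, Mekler, and Pach \cite{kmp}, and the wheel $K_4$ by Diestel, Halin, and Vogler \cite{dhv}. By a theorem of Huynh, Mohar, \v{S}\'amal, Thomassen, and Wood \cite{huynh}, the conclusion fails for every finite non-planar~$X$.

The only earlier proof of the whole theorem known to us is Krill's, which has three main ingredients. The first is an edge-coloured extension of a theorem of Cherlin and Tallgren \cite{ct} on universal graphs without long paths. The second is the block decomposition or, for wheels, Richter's infinite version \cite{richter} of the Tutte decomposition. The third is that long paths force an $X$ minor in sufficiently connected graphs. For wheels, Krill extracts this from proofs of Oporowski, Oxley, and Thomas \cite{oot}, which rest on the grid theorem, and from a lemma of Halin on rayless graphs. The finite case of this last step can also be quoted from Ding, Dziobiak, and Wu \cite[Proposition 3.8]{ddw}.

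We need none of these three ingredients, and we use neither tree-decompositions nor colourings. Instead, we prove the following statement about every connected $X$-minor-free graph $G$:
\begin{itemize}
\item[$(*)$] Every finite set $S\subseteq V(G)$ lies in a finite set $A\subseteq V(G)$ such that replacing $G$ by infinitely many copies of $G$ glued along $A$ creates no $X$ minor, whatever else is attached to $S$.
\end{itemize}
To find $A$, we enlarge $S$ until each remaining component either has at most two neighbours or behaves like infinitely many other components. One application of Menger's theorem shows that this process stops. Given $(*)$, we exhaust each graph by such sets $A$ and glue all the graphs together, letting two of them coincide for as long as a finite amount of information fails to tell them apart.

Several of the ideas have precedents. Statement $(*)$ is modelled on the criterion of Cherlin, Shelah, and Shi \cite[Theorem 3]{css}, by which a universal graph exists if finite sets have finite algebraic closures. (That theorem concerns finitely many forbidden subgraphs and does not apply here.) Our types are Myhill--Nerode classes as in \cite{fl}, and we count them by the folios of Robertson and Seymour \cite{rs}. Components of a frequent kind are also multiplied in \cite{ct,krill}, and Lemma \ref{copy}(ii) is the usual clique-sum argument. Repeatedly deleting from a component a connected set that reaches its neighbours is a familiar way to build minors; see \cite{ast,andreae}.

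\section{Preliminaries}

We follow the notation of \cite{diestel}. Graphs are simple and countable, and \emph{universal} means strongly universal. Connected sets of vertices are non-empty, and we identify components with their vertex sets. The set $N(C)$ of \emph{neighbours} of $C$ consists of the vertices outside $C$ that are adjacent to a vertex in $C$.

We use Menger's theorem in the following form, which holds in infinite graphs too \cite[Sections 3.3 and 8.4]{diestel}: if $r\in\N$, $v\notin S$, and no set of fewer than $r$ vertices other than $v$ meets every $v$--$S$ path, then there are $r$ such paths which pairwise share only $v$.

\subsection{Minors}

A \emph{model} of a finite graph $X$ in $G$ is a family of disjoint connected \emph{branch sets} $B_x\subseteq V(G)$, $x\in V(X)$, with an edge between $B_x$ and $B_y$ for every $xy\in E(X)$. If there is one, then $X$ is a \emph{minor} of $G$. Branch sets can be chosen finite, and we always choose them so.

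\subsection{Fans and wheels}\label{setting}

The \emph{$k$-fan} and the \emph{$k$-wheel} arise from a path and a cycle on $k$ vertices, respectively, by joining a new vertex to all of them. Throughout the paper we fix $k\geq 3$ and $r\in\{2,3\}$. We let $M$ be the $k$-fan if $r=2$ and the $k$-wheel if $r=3$, and we fix an $r$-connected minor $X$ of $M$. Every graph in Theorem \ref{main} is such an $X$: wheels are 3-connected, and a cycle with any set of chords at one vertex is a 2-connected subgraph of a fan.

\subsection{Sums and types}

Let $A$ be a finite set, and consider graphs whose vertex sets contain $A$. The \emph{sum} $G\oplus_A H$ arises from disjoint copies of $G$ and $H$ by identifying the two copies of each vertex in $A$ and merging parallel edges. We write $G^A$ for the analogous sum of $\aleph_0$ copies of $G$.

Write $G\leq_A H$ if, for every graph $F$ with $A\subseteq V(F)$,
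\[
X\text{ is a minor of }F\oplus_A G\quad\Longrightarrow\quad X\text{ is a minor of }F\oplus_A H.
\]
This relation is reflexive and transitive. If $G\leq_A H\leq_A G$, then $G$ and $H$ have the same \emph{type over $A$}. We shall use two rules:
\begin{itemize}
\item[(T1)] if $G\leq_A H$ and $S\subseteq A$, then $G\leq_S H$;
\item[(T2)] if $G\leq_A H$ and $G'\leq_A H'$, then $G\oplus_A G'\leq_A H\oplus_A H'$.
\end{itemize}
For (T1), add the elements of $A\setminus S$ to $F$ as new isolated vertices. For (T2), exchange one summand at a time, regarding the other as part of $F$.

\section{Lemmas on sums}

We first count the types, and then give two conditions under which a part of a graph can be duplicated.

\begin{lemma}\label{types}
There are only finitely many types over each finite set $A$.
\end{lemma}

\begin{proof}
The \emph{folio} of $G$ consists of the graphs with at most $|A|+|X|$ vertices that arise from a finite subgraph of $G$ containing $A$ by contracting edges, without ever merging two vertices of $A$. Here a vertex merged with $a\in A$ is again called $a$, and graphs are taken up to isomorphisms fixing $A$ pointwise. There are finitely many possible folios, so it is enough to show that $G\leq_A G'$ if $G$ and $G'$ have the same folio.

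Take a model of $X$ in $F\oplus_A G$ and delete the vertices of $G-A$ that it does not use. As long as some vertex of $G-A$ has a neighbour in its own branch set, contract the edge between them. This turns $G$ into a graph $H$ in which every vertex outside $A$ is a whole branch set. Hence $H$ is in the folio of $G$, and so in that of $G'$. Now $X$ is a minor of $F\oplus_A H$, which is a minor of $F\oplus_A G'$.
\end{proof}

Two connected sets $C,D$ in a graph $L$ are \emph{twins} if they have the same finite set $N$ of neighbours and $L[C\cup N]$ and $L[D\cup N]$ have the same type over $N$. Distinct twins are disjoint, being components of $L-N$.

\begin{lemma}\label{copy}
Let $C$ be a connected set in an $X$-minor-free graph $L$ such that $N:=N(C)$ is finite. Then $L':=L\oplus_N L[C\cup N]$ is $X$-minor-free if
\begin{itemize}
\item[(i)] $C$ has infinitely many twins, or
\item[(ii)] $|N|<r$ and $N$ lies in one component of $L-C$.
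\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $L'$ contains a model of $X$.

(i) The model is finite, so it misses some twin $D$ of $C$. Thus $X$ is a minor of $(L-D)\oplus_N L[C\cup N]$, and hence of $(L-D)\oplus_N L[D\cup N]=L$, a contradiction.

(ii) The graph $L'$ is the sum over $N$ of $L-C$ and two copies of $L[C\cup N]$. Make $N$ complete in these three summands. Each is still a minor of $L$, because if $N$ has two vertices, then they are linked both by a path through $C$ and by a path avoiding $C$. Fewer than $r$ branch sets meet $N$. As $X$ is $r$-connected, the others lie in a single component of $L'-N$, and so in a single summand. Since $N$ is complete, intersecting all branch sets with this summand gives a model of $X$ in it, a contradiction.
\end{proof}

\section{Unavoidable minors of graphs containing long descents}\label{descents}

In this section, $G$ is a connected graph and $S\subseteq V(G)$ is a finite connected set. Call a set of vertices \emph{thin} if it is connected, avoids $S$, and has fewer than $r$ neighbours. Let $U$ be the union of all thin sets, and call the components of $G[U]$ \emph{pockets}.

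\begin{lemma}\label{pocket}
If $T$ is a pocket, then $T$ is thin and $G-T$ is connected.
\end{lemma}

\begin{proof}
If the union of two thin sets is connected, then it is thin. Indeed, unless one set contains the other, each contains a neighbour of the other, so the union has at most $2(r-2)<r$ neighbours. By induction, every finite connected subset of $T$, and hence every finite subset of $T$, lies in a thin subset of $T$. If $T$ had $r$ distinct neighbours, then they would all be neighbours of one such thin subset. So $T$ is thin.

If a component $D$ of $G-T$ avoided $S$, then $T\cup D$ would be thin, although $T$ is a component of $G[U]$. So every component of $G-T$ contains the connected set $S$.
\end{proof}

A \emph{descent of length $\ell$} is a sequence $C_0\supseteq\dots\supseteq C_\ell$ of connected sets avoiding $S$ with the following property: for each $i<\ell$ there is a connected set $Z_i\subseteq C_i$ such that $N(C_i)\subseteq N(Z_i)$ and $C_{i+1}$ is a component of $G[C_i\setminus Z_i]$.

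\begin{lemma}\label{wheel}
If $G$ has a descent of length $k^2$ whose last term is not contained in $U$, then $M$ is a minor of $G$.
\end{lemma}

\begin{proof}
The sets $Z_i$ are disjoint. Consecutive ones are joined by an edge: as $C_i$ is connected, $Z_i$ contains a vertex of $N(C_{i+1})\subseteq N(Z_{i+1})$. For $j=1,\dots,k$, put
\[
Y_j:=Z_{(j-1)k}\cup\dots\cup Z_{jk-1}\qquad\text{and}\qquad N_j:=N(C_{jk}).
\]
The sets $Y_j$ are disjoint and connected. Applying $N(C_{i+1})\setminus Z_i\subseteq N(C_i)\subseteq N(Z_i)$ repeatedly, we see that
\begin{equation}\label{adjacent}
\text{each vertex of $N_j\setminus Y_j$ is a neighbour of all $k$ sets $Z_i\subseteq Y_j$.}
\end{equation}
One such vertex therefore yields a $k$-fan minor. Two of them yield a $k$-wheel minor, with one as the hub and the other closing the rim. So we may assume that
\begin{equation}\label{few}
|N_j\setminus Y_j|\leq r-2\quad\text{for all }j.
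\end{equation}

Pick $v\in C_{k^2}\setminus U$. No set of fewer than $r$ other vertices separates $v$ from $S$, since deleting it would leave $v$ in a thin component. By Menger's theorem, there are $v$--$S$ paths $P_1,\dots,P_r$ which pairwise share only $v$. If $r=2$, let $R:=P_1$. If $r=3$, take a shortest path in $G[S]$ between any two of their three ends, say those of $P_1$ and $P_2$. This path avoids the third end, and it forms a cycle $R$ with $P_1$ and $P_2$. In both cases $P_r-v$ lies in a component $B$ of $G-R$.

Fix $j$. Each $P_i$ starts in $C_{jk}$ and ends outside it, so $P_i-v$ meets $N_j$. Thus $R$ has at least $r-1$ vertices in $N_j$, and it meets $Y_j$ by \eqref{few}. Moreover, $B$ contains a vertex $x\in N_j$, and $Y_j\cup\{x\}$ is connected by \eqref{adjacent}. A path from $x$ to $R$ in this set first reaches $R$ in a vertex of $Y_j\cap N(B)$. As the sets $Y_j$ are disjoint, $B$ has at least $k$ neighbours on $R$. Contracting $B$ now shows that $M$ is a minor of $G$.
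\end{proof}

\section{Universal graphs with forbidden fan or wheel minors}

The next lemma is the precise form of $(*)$.

\begin{lemma}\label{closure}
For every connected $X$-minor-free graph $G$ and every finite $S\subseteq V(G)$, there is a finite set $A$ with $S\subseteq A\subseteq V(G)$ and $G^A\leq_S G$.
\end{lemma}

\begin{proof}
By (T1) we may enlarge $S$, so assume that $S$ is connected and use the notation of Section \ref{descents}. Call a connected set in $G$ \emph{good} if it is a pocket or has infinitely many twins, and \emph{bad} otherwise. If $A$ is finite, then the components of $G-A$ form finitely many classes of twins by Lemma \ref{types}, so only finitely many of them are bad.

We construct finite sets $S=A_0\subseteq A_1\subseteq\dots$ avoiding $U$ such that every bad component of $G-A_i$ is the last term of a descent of length $i$. This is trivial for $i=0$. Given $A_i$, choose in each bad component $C$ of $G-A_i$ a finite connected set $Z$ with $N(C)\subseteq N(Z)$. Finitely many pockets $T$ meet $Z$, and they lie in $C$ because they avoid $A_i$. Let $Z_C$ arise from $Z$ by adding $T\cup(N(T)\cap C)$ for each of them. Then $Z_C$ is connected, and $Z_C\setminus U$ is finite by Lemma \ref{pocket}. Define
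\[
A_{i+1}:=A_i\cup\bigcup_{C\text{ bad}}(Z_C\setminus U).
\]
The pockets contained in $Z_C$ have all their neighbours in $A_{i+1}$. Hence each component of $G-A_{i+1}$ is such a pocket, a good component of $G-A_i$, or a component of some $G[C\setminus Z_C]$. The bad ones are of the third kind, so each extends a descent of length $i$, as required.

Let $A:=A_{k^2}$. Since $M$ is not a minor of $G$, a bad component of $G-A$ would lie in $U$ by Lemma \ref{wheel}. But then it would be a pocket, as $A$ avoids $U$. So all components of $G-A$ are good.

Now let $F\oplus_S G$ be $X$-minor-free. The graph $F\oplus_S G^A$ arises from it by adding copies of components $C$ of $G-A$, and a model of $X$ would use only finitely many copies. It is therefore enough to check that Lemma \ref{copy} applies whenever we add one more copy to the graph $L$ obtained so far. Each component $D$ of $G-A$ has the same set $N$ of neighbours in $L$ as in $G$, and $L[D\cup N]=L[N]\oplus_N G[D\cup N]$. If $C$ has infinitely many twins in $G$, then all but finitely many of them avoid $A$ and so are components of $G-A$. These remain twins of $C$ in $L$ by (T2), and (i) holds. If $C$ is a pocket, then (ii) holds by Lemma \ref{pocket}.
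\end{proof}

By Section \ref{setting}, the following theorem contains Theorem \ref{main}.

\begin{theorem}\label{universal}
If $X$ is a 2-connected minor of a fan or a 3-connected minor of a wheel, then there is a universal $X$-minor-free graph.
\end{theorem}

\begin{proof}
Let $\G$ be the set of connected $X$-minor-free graphs with vertices in $\N$. We construct a countable $X$-minor-free graph $\Gamma$ containing an induced copy of every $G\in\G$. As $X$ is connected, $\aleph_0$ disjoint copies of $\Gamma$ then form a universal graph.

For each $G\in\G$, choose finite sets $\emptyset=A_0(G)\subseteq A_1(G)\subseteq\dots$ with union $V(G)$ such that
\begin{equation}\label{chain}
G^{A_{n+1}(G)}\leq_{A_n(G)}G\quad\text{for all }n.
\end{equation}
To obtain $A_{n+1}(G)$, add to $A_n(G)$ the least vertex it misses, if any, and apply Lemma~\ref{closure} and (T1). Let the \emph{code} $c_n(G)$ be the sequence which records, for $i=0,\dots,n$, the labelled graph $G[A_i(G)]$ and the type of $G$ over $A_i(G)$. By Lemma \ref{types} there are only countably many codes. All graphs in $\G$ have the same code $c_0$, because $X$ is connected, while any two distinct ones have different codes $c_n$ for all large $n$.

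In every $G\in\G$, rename each vertex $v\in A_n(G)\setminus A_{n-1}(G)$ as $(v,c_n(G))$. From now on, $G$ and $A_n(G)$ denote the renamed objects. Let $\Gamma$ be the union of all these graphs; it is countable. The choice of names ensures the following:
\begin{itemize}
\item[$(\dagger)$] If $n$ is the largest index with $c_n(G)=c_n(G')$, then $V(G)\cap V(G')=A_n(G)=A_n(G')$, and $G$ and $G'$ induce the same graph on this set.
\end{itemize}
In particular, every $G\in\G$ is an induced subgraph of $\Gamma$.

A model of $X$ in $\Gamma$ would lie in $\bigcup\F$ for some finite non-empty $\F\subseteq\G$. Fix such a set $\F$, and partition it into \emph{$n$-classes} according to the value of $c_n$. We claim that for every $n$-class $\K$ and every $G\in\K$,
\begin{equation}\label{claim}
\textstyle\bigcup\K\leq_A G^A,\quad\text{where }A:=A_n(G).
\end{equation}
For large $n$ this holds because $\K=\{G\}$, and we proceed by downward induction. Split $\K$ into $(n+1)$-classes $\K_1,\dots,\K_m$ and pick $G_j\in\K_j$. Then
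\[
\textstyle\bigcup\K_j\;\leq_A\;G_j^{A_{n+1}(G_j)}\;\leq_A\;G_j\;\leq_A\;G.
\]
The first step is the induction hypothesis with (T1), the second is \eqref{chain}, and the third holds because $c_n(G_j)=c_n(G)$. By $(\dagger)$, the graph $\bigcup\K$ is the sum over $A$ of the graphs $\bigcup\K_j$. So (T2) gives $\bigcup\K\leq_A G\oplus_A\dots\oplus_A G\leq_A G^A$, which proves \eqref{claim}.

For $n=0$ we obtain $\bigcup\F\leq_\emptyset G^\emptyset$. The graph $G^\emptyset$ is a disjoint union of copies of $G$, so it is $X$-minor-free. Hence so is $\bigcup\F$, and therefore so is $\Gamma$.
\end{proof}

\begin{remark}
In \cite{krill}, graphs are glued along complete adhesion sets, and edge colours mark the edges that must be deleted afterwards. Our construction never adds an edge between two vertices of a graph $G\in\G$, so the embeddings are induced from the start.
\end{remark}

\begin{remark}
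As observed in \cite[Section 5]{krill}, arbitrarily long paths in a 2-connected graph do not force a cycle with two or more chords as a minor. Lemma \ref{wheel} uses descents in place of paths, which is why Theorem \ref{universal} covers all $k$-fans.
\end{remark}

\begin{remark}
Theorem \ref{main} is stated and proved in \cite{krill} for countable graphs, as it is here. We do not treat the uncountable analogue mentioned in the closing remark of that paper.
\end{remark}

\end{document}
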